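\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\lo}{lo}

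\begin{document}
\title[Periodic tableaux for relaxed modules]{Periodic tableaux for relaxed highest weight modules in all nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a non-integral admissible level for $\mathfrak{sl}_n$, $n\ge3$. We realize by periodic Gelfand--Tsetlin tableaux every simple relaxed highest weight $V_k(\mathfrak{sl}_n)$-module with finite weight multiplicities, tensored with the Fock space that extends it to $\widehat{\mathfrak{gl}}_n$. The tableaux form a basis of the whole module, and all affine Chevalley generators act by explicit formulas. There is no restriction on the nilpotent orbit, on the inducing parabolic subalgebra, or on the continuous parameters. We also obtain families of simple modules with infinite weight multiplicities. In the minimal orbit the construction gives all simple positive energy weight modules.
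\end{abstract}

\subjclass[2020]{Primary 17B10, 17B67, 17B69}
\keywords{Affine vertex algebra, relaxed highest weight module, periodic Gelfand--Tsetlin tableaux, twisted localization.}

\maketitle

\section{Introduction}

At a non-integral admissible level, the simple affine vertex algebra $V_k(\g)$ of $\g=\mathfrak{sl}_n$ has continuous families of simple positive energy representations, known as relaxed highest weight modules. By \cite{Zhu96} such a representation $\LL_k(M)$ is determined by its top $M$, a simple $\g$-module. The tops that occur are called admissible, and each is attached to a nilpotent orbit through its annihilator. Admissible highest weight modules were classified in \cite{Ara16}. Those with finite weight multiplicities can be deduced from them by the theory of Fernando and Mathieu, see \cite{KR19}.

Explicit constructions by Gelfand--Tsetlin tableaux began in \cite{AFR17}. Futorny, Hern\'andez Morales and Ramirez \cite[Theorem 1.2]{FHR20} realized the highest weight and the $\mathfrak{sl}_2$-induced admissible modules in the minimal orbit as relation modules in the sense of \cite{FRZ19}. This was extended in \cite{FHK21} to all admissible highest weight modules, and to classes of $\mathfrak{sl}_2$-induced modules in the principal, subregular and maximal parabolic orbits. Cuspidal modules with generic parameters had been realized in \cite{Maz03}. In all these works the tableaux span only the top $M$.

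Tableaux for an entire affine module have to be periodic. They were introduced in \cite{FFNR11} for generic Verma modules and integrable modules over $\widehat{\mathfrak{gl}}_n$. Recently Bershtein, Mukhin, Rybnikov and Trufanov \cite{BMRT26} obtained such bases for all dominant highest weights, in particular for the admissible ones. Outside category $\mathcal O$, combinatorial bases of relaxed Verma modules over quantum affine $\mathfrak{gl}_2$ were found in \cite{JM24}. For characters and vertex algebraic realizations of relaxed modules see \cite{Kaw20}, \cite{Ada16}, \cite{ACG24}.

In this paper we construct periodic tableau bases for simple relaxed modules in all orbits. As in \cite{FFNR11} and \cite{BMRT26}, the tableaux span the $\widehat{\mathfrak{gl}}_n$-version of the module. This is $\LL_k(M)\otimes\cF$, where $\cF=\CC[z_1,z_2,\dots]$, $\deg z_m=m$, is the Fock space with trivial action of $\widehat{\mathfrak{sl}}_n$. The module $\LL_k(M)$ itself is the submodule generated by the tableaux of degree zero.

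The construction depends on an admissible weight $\lambda$, a \emph{shape} $b$ and parameters $y$. The shape marks finitely many entries per period as free, and the remaining entries obey interlacing conditions. The parameters fix the free entries modulo $\Z$. They are \emph{separated} if free entries in the same row or in adjacent rows never differ by an integer. Our first main result is the following (cf. Theorem \ref{construction}).

\begin{Th}\label{main1}
Let $n\ge3$ and let $k$ be a non-integral admissible level. For every admissible weight $\lambda$, every shape $b$ and all separated parameters $y$, the periodic tableaux of Definition \ref{shape} index a basis of a $V_k(\g)$-module $V(\lambda,b,y)$, with action given by \eqref{GT} and \eqref{action}. If $M$ is the span of the tableaux of degree zero, then
$$V(\lambda,b,y)\simeq\LL_k(M)\otimes\cF .$$
\end{Th}

For generic $y$ the action is given by the periodic form of the classical Gelfand--Tsetlin formulas. For special $y$ these formulas have infinitely many poles, although the module may well be simple. We remove all the poles by an explicit change of basis, built from the derivative tableaux of \cite{FGR16}. This is why our second main result needs no genericity assumption (cf. Theorem \ref{exhaust} and Corollary \ref{minimal}).

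\begin{Th}\label{main2}
Let $n\ge3$ and let $k$ be a non-integral admissible level.
\begin{enumerate}[(i)]
\item Let $M$ be any simple admissible weight $\g$-module with finite weight multiplicities, in any nilpotent orbit. Up to a twist by the Weyl group, $\LL_k(M)\otimes\cF$ is isomorphic to a module $V(\lambda,b,y)$ with at most one free entry in each row.
\item In the minimal orbit this holds for every simple admissible weight module $M$, and the free entries of a period lie in a single column.
\end{enumerate}
\end{Th}

The modules of \cite[Theorem 1.2]{FHR20} are the degree zero parts of the modules in (ii) with at most one free entry per period. In every orbit that occurs at level $k$, other than the zero and the minimal one, Theorem \ref{main1} also gives simple modules with infinite weight multiplicities (Proposition \ref{infinite}). We do not claim to obtain all simple modules of that kind.

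The identification in Theorem \ref{main1} rests on Theorem \ref{recognition}. It says that a graded module is of the form $\LL_k(M)\otimes\cF$ as soon as it satisfies all operator identities of the highest weight tableau module. Such identities survive analytic continuation.

\section{Preliminaries}

\subsection{Weight modules}
Throughout, $\g=\mathfrak{sl}_n$ with $n\ge3$. We use the matrix units $E_{ij}$, the diagonal Cartan subalgebra $\h$, the simple roots $\alpha_1,\dots,\alpha_{n-1}$, the root lattice $Q$ and the Weyl group $W$. The Verma module of highest weight $\lambda$ is $M(\lambda)$ and its simple quotient is $L(\lambda)$. If $\mathfrak p$ is a parabolic subalgebra and $C$ is a simple weight module over its Levi factor, then $L_{\mathfrak p}(C)$ is the simple quotient of the induced module.

A weight module is \emph{bounded} if its multiplicities have a common finite bound. It is \emph{cuspidal} if they are finite and all root vectors act bijectively. A weight $\lambda$ is \emph{regular dominant} if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\Z_{\le0}$ for all positive roots $\alpha$. A simple module is \emph{in the orbit} $\mathbb O$ if the associated variety of its annihilator is $\overline{\mathbb O}$. Two complex numbers are called \emph{congruent} if their difference is an integer.

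\subsection{Affine vertex algebras}
Let $\hg=\g[t,t^{-1}]\oplus\CC K$. It is presented by the Chevalley generators $e_i,f_i,h_i$, $i\in\Z/n\Z$, and the Chevalley--Serre relations \cite{Kac90}. We put $\deg f_0=1$, $\deg e_0=-1$, and give the other generators degree zero. Fix a non-integral admissible level $k$, that is,
$$\kappa:=k+n=p/q,\qquad (p,q)=1,\quad p\ge n,\quad q\ge2 .$$

For a $\g$-module $M$, let $\LL_k(M)$ be the unique $\Z_{\ge0}$-graded $\hg$-module of level $k$ which is generated by its degree zero part $M$, and whose nonzero graded submodules all meet $M$. We call $M$ \emph{admissible} if $\LL_k(M)$ is a $V_k(\g)$-module. By \cite{Zhu96} this depends only on the annihilator of $M$, and the simple positive energy $V_k(\g)$-modules are the $\LL_k(M)$ with $M$ simple and admissible.

For $\lambda\in\h^*$ put $\hl=\lambda+k\Lambda_0$ and define a sequence $(v_j)_{j\in\Z}$ by
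$$v_n=0,\qquad v_j-v_{j+1}=\langle\hl+\widehat\rho,h_j\rangle .$$
Then $v_{j+n}=v_j-\kappa$. In these terms $\lambda$ is \emph{admissible}, in the sense of Kac and Wakimoto, when
$$v_j\in\tfrac1q\Z\ \text{ for all } j,\qquad v_i-v_j\notin\Z_{\le0}\ \text{ for all } i<j .$$
In particular an admissible weight is regular dominant.

\begin{Th}\label{KWA}
\begin{enumerate}[a)]
\item \cite[Main Theorem]{Ara16} The module $L(\lambda)$ is admissible if and only if $\lambda$ is admissible.
\item \cite[Theorem 1]{KW88} If $\lambda$ is admissible, then
$$\ch\LL_k(L(\lambda))=\sum_{\sigma\in\widehat W_\lambda}\operatorname{sgn}(\sigma)\ch\widehat M(\sigma\cdot\hl),$$
where $\widehat W_\lambda$ is the integral Weyl group of $\hl$ and $\widehat M$ denotes an affine Verma module.
\end{enumerate}
\end{Th}

For admissible $\lambda$ we write $i\sim j$ if $v_i$ and $v_j$ are congruent. Since $j\sim j+nq$, every $j$ has a successor $j^+$ and a predecessor $j^-$ in its class. Along each class the $v_j$ strictly decrease. Every element of $\frac1q\Z$ is congruent to the $v_j$ of exactly one class.

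\subsection{Harish-Chandra bimodules}
For $\g$-modules $N,N'$, let $\cL(N,N')$ be the $U(\g)$-bimodule of $\operatorname{ad}\g$-finite linear maps $N\to N'$. A set of linear maps is \emph{dense} if every linear map agrees with one of them on any given finite-dimensional subspace.

\begin{Lem}\label{bimodule}
Let $\lambda$ be regular dominant, and let $\mathcal S$ be the class of finite direct sums of modules $L(\nu)$ with $\nu\in\lambda+Q$ regular dominant.
\begin{enumerate}[a)]
\item Every graded component of $\LL_k(L(\lambda))$ belongs to $\mathcal S$.
\item If $N,N'\in\mathcal S$, then every dense subbimodule $B$ of $\cL(N,N')$ equals $\cL(N,N')$.
\end{enumerate}
\end{Lem}

\begin{proof}
All weights in $\lambda+Q$ have the same integral Weyl group $W_\lambda$. If two of them are $W$-conjugate under the dot action, then they are $W_\lambda$-conjugate. Hence distinct regular dominant $\nu\in\lambda+Q$ have distinct central characters. For such $\nu$ one has $\ch L(\nu)=\sum_{\sigma\in W_\lambda}\operatorname{sgn}(\sigma)\ch M(\sigma\cdot\nu)$, see \cite{Jan79}.

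a) A graded component is a quotient of $E\otimes L(\lambda)$, where $E$ is finite-dimensional with weights in $Q$. The product of $\ch(E\otimes L(\lambda))$ with the Weyl denominator is $W_\lambda$-skew. So this character is a linear combination of the $\ch L(\nu)$ above, and all composition factors are among these $L(\nu)$. They have distinct central characters and no self-extensions in category $\mathcal O$, so the module is semisimple.

b) The projections onto isotypic components are given by central elements. We may therefore assume that $N=L(\nu)\otimes Y$ and $N'=L(\nu')\otimes Y'$, with $Y,Y'$ finite-dimensional vector spaces. Then $\cL(N,N')=S\otimes\Hom(Y,Y')$, where $S=\cL(L(\nu),L(\nu'))$.

Since $\nu$ is regular dominant, $\cL(M(\nu),L(\nu'))$ is a simple bimodule by the Bernstein--Gelfand equivalence \cite[Theorem 5.9]{BG80}. It contains $S$, and $S\ne0$ by density. So $S$ is simple, and its endomorphisms are scalars because its dimension is countable. Thus $B=S\otimes H$ for a subspace $H\subset\Hom(Y,Y')$.

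Let $m,m'$ be the highest weight vectors of $L(\nu),L(\nu')$, and let $\phi\in\Hom(Y,Y')$. Some element of $B$ sends $m\otimes\eta$ to $m'\otimes\phi(\eta)$ for all $\eta\in Y$. Taking the coefficient of $m'$ gives $\phi\in H$.
\end{proof}

\section{Twisted localization}

Let $F=\{\mathbf f_1,\dots,\mathbf f_l\}$ be a set of commuting root vectors, of weights $-\beta_1,\dots,-\beta_l$, acting injectively on a module $N$. Let $D_FN$ be the localization of $N$. On the localized enveloping algebra, conjugation by $\mathbf f_1^{x_1}\cdots\mathbf f_l^{x_l}$ is polynomial in $x\in\Z^l$. It therefore defines automorphisms $\Theta_F^x$ for all $x\in\CC^l$ \cite[Section 4]{Mat00}. The twist of $D_FN$ by $\Theta^x_F$ is denoted by $D^x_FN$. The twist shifts weights by $\sum x_i\beta_i$, and up to isomorphism it depends only on $x$ modulo $\Z^l$.

Two-sided ideals are stable under $\operatorname{ad}F$, and those of the localized algebra are stable under all $\Theta_F^x$. Hence
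\begin{equation}\label{ann}
\Ann_{U(\g)}D_F^xN=\Ann_{U(\g)}D_FN=\Ann_{U(\g)}N .
\end{equation}
We use the Fernando--Mathieu classification in the following form.

\begin{Th}[{\cite{Fer90}, \cite[Sections 4, 6, 8, 10, 13]{Mat00}}]\label{FM}
\
\begin{enumerate}[a)]
\item Up to a twist by $W$, a simple weight $\g$-module with finite multiplicities is $L_{\mathfrak p}(C)$ for a standard parabolic subalgebra $\mathfrak p$ with Levi factor $\mathfrak l$. Here $C$ is a tensor product of a character of the center of $\mathfrak l$ and of simple cuspidal modules over the simple ideals of $\mathfrak l$.
\item A simple cuspidal $\mathfrak{sl}_m$-module is of the form $D^x_FL(\mu)$, with $L(\mu)$ bounded and infinite-dimensional. If this $\mu$ is regular dominant, then $\mu,F,x$ can be chosen anew so that
$$\langle\mu,\alpha_1^\vee\rangle\notin\Z,\quad \langle\mu,\alpha_i^\vee\rangle\in\Z_{\ge0}\ \ (i>1),\quad F=\{E_{21},\dots,E_{m1}\}.$$
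\item For $\mu$ and $F$ as displayed, $D_F^xL(\mu)$ is simple and cuspidal if and only if none of $x_1,\dots,x_{m-1}$ and $\langle\mu,\alpha_1^\vee\rangle+\sum x_i$ is an integer.
\item If $F\subset\mathfrak l$, and $N$ and $D^x_FN$ are simple bounded $\mathfrak l$-modules, then $L_{\mathfrak p}(D_F^xN)\simeq D_F^xL_{\mathfrak p}(N)$.
\end{enumerate}
\end{Th}

Let $\lambda$ be admissible. A decomposition of $\{1,\dots,n\}$ into intervals, called blocks, is \emph{adapted} to $\lambda$ if every block $[r,t]$ with $r<t$ satisfies
$$r+1\sim r+2\sim\dots\sim t,\qquad r\not\sim t .$$
Let $\Sigma$ be the set of all $i$ such that $i$ and $i+1$ lie in the same block. For $x\in\CC^\Sigma$, and for $i\in\Sigma$ in the block $[r,t]$, put
\begin{equation}\label{xy}
\mathbf f_i=E_{i+1,r},\qquad\beta_i=\alpha_r+\dots+\alpha_i,\qquad y_i=v_r+x_i+\dots+x_{t-1}.
\end{equation}
Let $F=\{\mathbf f_i\mid i\in\Sigma\}$. Since $\lambda$ is not integral on $\beta_i^\vee$, each $\mathbf f_i$ acts injectively on $L(\lambda)$. Consider the following condition.
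\begin{itemize}
\item[(C)] For each block $[r,t]$ with $r<t$, no two consecutive terms of the sequence $v_t,\,y_r,\,y_{r+1},\dots,y_{t-1},\,v_r$ are congruent.
\end{itemize}
The next statement is a form of the classification in \cite{KR19}.

\begin{Pro}\label{tops}
Up to twists by $W$, the simple admissible weight modules with finite multiplicities are exactly the modules $D_F^xL(\lambda)$, where $\lambda$ is admissible, the blocks are adapted to $\lambda$, and {\rm(C)} holds. The module $D_F^xL(\lambda)$ is in the same orbit as $L(\lambda)$.
\end{Pro}

\begin{proof}
The listed modules are simple with finite multiplicities by Theorem \ref{FM} c), d). By \eqref{ann} they are admissible and in the orbit of $L(\lambda)$.

Conversely, let $M=L_{\mathfrak p}(C)$ be admissible. Theorem \ref{FM} b), d) gives $M\simeq D^x_FL(\lambda)$ for some $\lambda$, $x$ and $F\subset\mathfrak l$. By \eqref{ann} and Theorem \ref{KWA} a), $\lambda$ is admissible, hence regular dominant. So on each simple ideal of $\mathfrak l$ we can choose the data as displayed in Theorem \ref{FM} b). The new $\lambda$ is admissible for the same reason. The blocks of $\mathfrak l$ are adapted to it, and (C) is the condition of Theorem \ref{FM} c).
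\end{proof}

\section{Periodic relation modules}

In this section and the next, $\lambda$ is a fixed admissible weight.

\subsection{Periodic tableaux}
A \emph{periodic tableau} is an array $w=(w_{ij})$ of complex numbers, indexed by the positions $(i,j)\in\Z^2$ with $j\le i$, such that
$$w_{i+n,j+n}=w_{ij}-\kappa,\qquad w_{ij}=v_j\ \text{ for } i-j\gg0 .$$
We call $i$ the row and $j$ the column of $(i,j)$. Let $\delta^{ij}$ be the array equal to $1$ at the positions $(i+mn,j+mn)$, $m\in\Z$, and to $0$ elsewhere. Put
$$D_i(w)=\sum_{s\le i}(v_s-w_{is}),\qquad \wt w=\hl-\sum_{i=0}^{n-1}D_i(w)\alpha_i,\qquad \deg w=D_0(w).$$

\begin{Def}\label{shape}
A \emph{shape} is a sequence of integers $b=(b_j)_{j\in\Z}$ such that
$$b_{j+n}=b_j+n,\qquad b_j<b_{j^+},\qquad j\le b_j\le n\ \text{ for } 1\le j\le n .$$
A position $(i,j)$ is \emph{bound} if $i\ge b_j$, and \emph{free} otherwise. Let $\Phi$ be the finite set of free positions with $1\le j\le n$. For $y\in\CC^\Phi$, let $\cB(\lambda,b,y)$ be the set of periodic tableaux $w$ such that $w_a\in y_a+\Z$ for all $a\in\Phi$, and
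\begin{equation}\label{rel}
w_{ij}\in v_j+\Z,\qquad w_{ij}\le w_{i+1,j},\qquad w_{ij}<w_{i-1,j^-}
\end{equation}
for all bound $(i,j)$. We call $y$ \emph{separated} if $y_a$ and $y_{a'}$ are not congruent whenever $a\ne a'$ lie in the same row or in adjacent rows.
\end{Def}

Write $\cB=\cB(\lambda,b,y)$. All positions occurring in \eqref{rel} are bound, and bound entries satisfy $w_{ij}\le v_j$. The rows $0$ and $n$ have no free positions, and $\Phi$ consists of all free positions between them. In particular $\deg w\in\Z_{\ge0}$ for $w\in\cB$. If $\deg w=0$, then $w_{ij}=v_j$ for $j\le0\le i$. Such a $w$ is determined by its triangle $1\le j\le i\le n$, an ordinary Gelfand--Tsetlin tableau with top row $(v_1,\dots,v_n)$.

Put $\bar w_{ij}=w_{ij}$ if $i\ge b_j$, and $\bar w_{ij}=-\infty$ for all other $(i,j)\in\Z^2$. The inequalities \eqref{rel} that involve a given bound position $(i,j)$ say exactly that $z=w_{ij}$ satisfies
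\begin{equation}\label{interval}
\bar w_{i+1,j^+}<z\le\bar w_{i+1,j},\qquad \bar w_{i-1,j}\le z<\bar w_{i-1,j^-}.
\end{equation}

\begin{Lem}\label{basic}
Let $w\in\cB$.
\begin{enumerate}[a)]
\item In each row the bound entries strictly decrease along each class of columns. In particular they are pairwise distinct.
\item If $(i,j)$ is bound and $w\pm\delta^{ij}\in\cB$, then $w_{ij}$ differs from all bound entries of row $i\pm1$.
\item For fixed $i$, only finitely many of the $w\pm\delta^{ij}$ belong to $\cB$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $(i,j)$ is bound, then $w_{ij}<w_{i-1,j^-}\le w_{i,j^-}$, which gives a). In b), both $w_{ij}$ and $w_{ij}\pm1$ satisfy \eqref{interval}. Hence $\bar w_{i+1,j^+}<w_{ij}<\bar w_{i+1,j}$ for the upper sign, and $\bar w_{i-1,j}<w_{ij}<\bar w_{i-1,j^-}$ for the lower sign. Now apply a). Part c) holds because $w_{i-1,j}=w_{i+1,j}$ for $j\ll0$.
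\end{proof}

Define
$$A^+_{ij}(w)=-\frac{\prod_{s\le i+1}(w_{ij}-w_{i+1,s})}{\prod_{s\le i,\,s\ne j}(w_{ij}-w_{is})},\qquad
A^-_{ij}(w)=\frac{\prod_{s\le i-1}(w_{ij}-w_{i-1,s})}{\prod_{s\le i,\,s\ne j}(w_{ij}-w_{is})}.$$
Here all products are taken over $s\ge s_0$ for some $s_0\ll0$. The choice of $s_0$ is irrelevant, since further factors cancel. For $1\le i\le n$ consider the formulas
\begin{equation}\label{GT}
\begin{aligned}
e_iT(w)&=\sum_{j\le i}A^+_{ij}(w)\,T(w+\delta^{ij}),&\quad h_iT(w)&=\langle\wt w,h_i\rangle\,T(w),\\
f_iT(w)&=\sum_{j\le i}A^-_{ij}(w)\,T(w-\delta^{ij}),& c_iT(w)&=\tfrac12\sum_{s\le i}(w_{is}^2-v_s^2)\,T(w).
\end{aligned}
\end{equation}
Terms whose tableau is not in $\cB$ are omitted. The $c_i$ are auxiliary operators; compare the affine Yangian action in \cite{FFNR11}. Let $\cA$ be the free associative algebra on the symbols $e_i,f_i,h_i,c_i$, graded as before, with $\deg c_i=0$.

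\subsection{Highest weight modules}
For the shape $b_j=j$ all positions are bound. We denote the corresponding set of tableaux by $\cB(\lambda)$, and the space with basis $T(w)$, $w\in\cB(\lambda)$, by $V=V(\lambda)$. By Lemma \ref{basic}, the formulas \eqref{GT} make $V$ a graded $\cA$-module.

The next theorem is essentially the admissible case of the main theorem of \cite{BMRT26}. We give a proof in our normalization which does not use Yangians. It relies on the following finite case \cite[Theorem 4.33 and Proposition 5.9]{FRZ19}. Let $u_i-u_j\notin\Z_{\le0}$ for $1\le i<j\le N$. Then the classical Gelfand--Tsetlin formulas define a $\mathfrak{gl}_N$-module on the span of the tableaux with top row $u$ such that $w_{i+1,j}-w_{ij}\in\Z_{\ge0}$, and $w_{i-1,s}-w_{ij}\in\Z_{>0}$ whenever $s<j$ and $u_s-u_j\in\Z$.

\begin{Th}\label{hw}
The operators $e_i,f_i,h_i$ make $V$ a $\hg$-module isomorphic to $\LL_k(L(\lambda))\otimes\cF$. As a graded $\cA$-module, $V$ is simple.
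\end{Th}

\begin{proof}
\textbf{Step 1: the relations.} Fix $w\in\cB(\lambda)$ and $r\in\Z$. The operators with indices $r<i<r+n$ do not change the rows $r$ and $r+n$. Choose $s_0\ll0$ with $w_{rj}=v_j$ for all $j\le s_0+nq$. These columns are then constant between the rows $r$ and $r+n$.

The triangle $s_0\le j\le i\le r+n$ of $w$ is a basis tableau of one of the finite modules just described, by Lemma \ref{basic} a). The discarded inequalities between the rows $r,\dots,r+n$ involve only the constant columns. So the operators with $r<i<r+n$ act as they do in that finite module, and they satisfy the relations of $\mathfrak{sl}_n$. As $n\ge3$, each Chevalley--Serre relation of $\hg$ is obtained for some $r$.

\textbf{Step 2: the character.} We use the cylindric version of the method of non-intersecting paths \cite{GK97}. Identify the affine Weyl group with a group of periodic permutations $\sigma$ of $\Z$, so that
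$$\langle\sigma^{-1}(\hl+\widehat\rho),h_i\rangle=v_{\sigma(i)}-v_{\sigma(i+1)}.$$
Then $\widehat W_\lambda$ is generated by the periodic transpositions $(j\,j')$ with $j\sim j'$ and $j\not\equiv j'\pmod n$. For $\sigma\in\widehat W_\lambda$, let $\mathcal P_\sigma$ be the set of arrays $w$ such that
$$w_{i+n,j+n}=w_{ij}-\kappa,\quad w_{i+1,j}-w_{ij}\in\Z_{\ge0},\quad w_{ij}=v_{\sigma(j)}\ \text{ for } i-j\gg0 .$$

For such $w$ the signed multiset $\{v_s\}_{s\le i}-\{w_{is}\}_{s\le i}$ is finite. Let $D_i(w)$ be its sum, and define $\wt w$ as before. Replacing any $\sigma$ by $\sigma s_i$ increases $D_i$ of the array $(v_{\sigma(j)})$ by $v_{\sigma(i)}-v_{\sigma(i+1)}$, and leaves $D_r$ unchanged for $r\not\equiv i$. By induction on the length, this array has weight $\sigma^{-1}\cdot\hl$.

An element of $\mathcal P_\sigma$ is given by $n$ arbitrary partitions $(v_{\sigma(j)}-w_{ij})_{i\ge j}$, $1\le j\le n$. The sums $\alpha_j+\dots+\alpha_i$ with $1\le j\le n$ and $i\ge j$ give each positive real root once and each positive imaginary root $n$ times. Hence
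\begin{equation}\label{verma}
\sum_{w\in\mathcal P_\sigma}e^{\wt w}=\ch\widehat M(\sigma^{-1}\cdot\hl)\prod_{m\ge1}(1-e^{-m\delta})^{-1}.
\end{equation}

Attach to column $j$ of $w\in\mathcal P_\sigma$ the path
$$\gamma_j=\{(i,z)\mid i\ge j,\ z\in v_j+\Z,\ w_{i-1,j}\le z\le w_{ij}\},$$
where $w_{j-1,j}=-\infty$. We have $\gamma_{j+n}=\gamma_j+(n,-\kappa)$. Both coordinates weakly increase along a path, so no path contains two points differing by a nonzero multiple of $(n,-\kappa)$. Therefore the paths through one point have equivalent indices which are distinct modulo $n$.

Enumerate the points of $\Z\times\frac1q\Z$ once and for all. If some paths meet, take the first point $P=(i,z)$ lying on several paths, and the two smallest indices $j<j'$ of paths through $P$. Exchange $w_{rj}$ and $w_{rj'}$ for all $r\ge i$, and do the same periodically. The result lies in $\mathcal P_{\sigma(j\,j')}$. Each row is only permuted, so the weight is unchanged. The number of paths through each point is unchanged. So is the set of indices of the paths through $P$, because the other modified paths pass through proper translates of $P$. We have thus defined a sign-reversing involution on the intersecting families.

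If no paths meet, induction on $i$ gives $w_{ij'}<w_{i-1,j}$ for $j<j'\le i$ with $j\sim j'$. Then $\sigma$ is increasing on each class, so $\sigma=1$ and $w\in\cB(\lambda)$. Conversely, the paths of an element of $\cB(\lambda)$ do not meet. Summing \eqref{verma} with signs and using Theorem \ref{KWA} b), we obtain
$$\ch V=\ch\LL_k(L(\lambda))\prod_{m\ge1}(1-e^{-m\delta})^{-1}.$$

So $V$ is in category $\mathcal O$. Its simple subquotients have highest weights $\hl-m\delta$ and multiplicities $\dim\cF_m$. Since $\kappa\ne0$, the Casimir operator separates different $m$. Simple modules have no self-extensions in $\mathcal O$, hence $V\simeq\LL_k(L(\lambda))\otimes\cF$.

\textbf{Step 3: simplicity.} Let $w^0$ be the tableau with $w^0_{ij}=v_j$. We claim that for every other $w\in\cB(\lambda)$, some $w+\delta^{ij}$ lies in $\cB(\lambda)$. Choose $(i,j)$ with $w_{ij}<v_j$ and $i-j$ maximal. If $w+\delta^{ij}\notin\cB(\lambda)$, then $w_{i-1,j^-}=w_{ij}+1<v_{j^-}$. By maximality $j^-=j-1$, and $(i-1,j-1)$ is another possible choice. This cannot happen $n$ times in succession, because $\kappa\notin\Z$. The claim follows.

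By Lemma \ref{basic} b), the coefficients $A^\pm_{ij}$ that occur in \eqref{GT} are nonzero. The operators $(\operatorname{ad}c_i)^me_i$ and $(\operatorname{ad}c_i)^mf_i$ are obtained from $e_i$ and $f_i$ by multiplying $A^\pm_{ij}(w)$ by $(\frac12\pm w_{ij})^m$. The entries of a row are distinct. So Vandermonde's determinant and the claim show that $T(w^0)$ generates $V$.

A nonzero graded submodule contains a nonzero vector $\sum\eta_wT(w)$ of maximal weight. It is killed by all $(\operatorname{ad}c_i)^me_i$. Taking the coefficient of $T(w')$ gives
$$\sum_j(w'_{ij}-\tfrac12)^mA^+_{ij}(w'-\delta^{ij})\,\eta_{w'-\delta^{ij}}=0\qquad\text{for all } m\ge0 .$$
Hence $\eta_w=0$ whenever some $w+\delta^{ij}$ lies in $\cB(\lambda)$. By the claim, the vector is a multiple of $T(w^0)$.
\end{proof}

\subsection{Modules satisfying the identities of $V(\lambda)$}

\begin{Lem}\label{adfinite}
Every element of $\cA$ acts on $V$ by an $\operatorname{ad}\g$-finite operator.
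\end{Lem}

\begin{proof}
Let $g=e_i$ or $g=f_i$, with the upper or the lower sign respectively. We show that $[[c_i,g],g]=g^2$ on $V$. Apply both sides to $T(w)$. The coefficients of $T(w\pm2\delta^{ij})$ agree, since the second difference of $z^2/2$ is $1$.

Let $j\ne s$ and $w\pm\delta^{ij}\pm\delta^{is}\in\cB(\lambda)$. Both intermediate tableaux lie in $\cB(\lambda)$, by \eqref{interval}. Let $P$ and $P'$ be the products of coefficients when column $j$, respectively $s$, is moved first, and put $z=\pm(w_{is}-w_{ij})$. The formula for $A^\pm$ gives $(z-1)P=(z+1)P'$. So the coefficient on the left, $z(P-P')$, equals the coefficient on the right, $P+P'$.

It follows that $(\operatorname{ad}g)^3c_i=0$. Also $c_i$ commutes with $\h$, and with $e_r,f_r$ for $r\not\equiv i$. Hence the image of $\cA$ is an integrable $\g$-module under the adjoint action, and such a module is locally finite.
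\end{proof}

We say that a graded $\cA$-module $X=\bigoplus_{d\ge0}X_d$ \emph{satisfies the identities of $V(\lambda)$} if, for every $d$ and every homogeneous $g\in\cA$, the equality $gV_d=0$ implies $gX_d=0$.

\begin{Th}\label{recognition}
If $X$ satisfies the identities of $V(\lambda)$, then $X$ is a $V_k(\g)$-module, $\Ann L(\lambda)$ annihilates $X_0$, and $X\simeq\LL_k(X_0)\otimes\cF$.
\end{Th}

\begin{proof}
The relations of $\hg$ and the relation $K=k$ hold on $V$, hence on $X$. A Fourier mode of a vector of the universal affine vertex algebra acts, on the degree $d$ part of all $\Z_{\ge0}$-graded modules of level $k$, by one fixed element of $U(\hg)$. As $V$ is a $V_k(\g)$-module, so is $X$. The second assertion follows from $V_0\simeq L(\lambda)$.

By Theorem \ref{hw}, each $V_d$ is a simple $\cA_0$-module with scalar endomorphisms, and $\cA_{d'-d}\,\eta=V_{d'}$ for every nonzero $\eta\in V_d$. By Jacobson's density theorem, the image of $\cA_{d'-d}$ in $\Hom(V_d,V_{d'})$ is dense. It is a subbimodule of $\cL(V_d,V_{d'})$ by Lemma \ref{adfinite}. So it equals $\cL(V_d,V_{d'})$, by Lemma \ref{bimodule}. Consequently every element of $\cL(V_d,V_{d'})$ induces a well-defined map $X_d\to X_{d'}$, compatibly with sums and compositions.

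Write $V=N\otimes\cF$ with $N=\LL_k(L(\lambda))$. Choose a homogeneous basis $\zeta_0=1,\zeta_1,\dots$ of $\cF$, and let $P_{rs}$ be the corresponding matrix units acting on $V$. They commute with $\hg$, so their restrictions to each $V_d$ are $\operatorname{ad}\g$-finite. They therefore induce matrix units on $X$ which commute with $\hg$. On each $X_d$ the sum $\sum_rP_{rr}$ is finite and equals $1$. Thus $X\simeq X'\otimes\cF$, where $X'=P_{00}X$ and $X'_0=X_0$.

Fix $d$. Consider the span of the operators $uu'$ on $N_d$, where $u,u'\in U(\hg)$ have degrees $d$ and $-d$. It is a subbimodule of $\cL(N_d,N_d)$. It is dense: by the density theorem, $u'$ can send one of finitely many independent vectors to the highest weight vector and kill the others, and $u$ can send the highest weight vector anywhere in $N_d$. By Lemma \ref{bimodule} there is an identity $\sum_su_su'_s=1$ on $N_d$.

So $(\sum_s u_su'_s-1)P_{00}$ vanishes on $V_d$, hence on $X_d$. That is, $\sum_s u_su_s'=1$ on $X'_d$. This shows that $X'$ is generated by $X_0$, and that each of its nonzero graded submodules meets $X_0$. Therefore $X'\simeq\LL_k(X_0)$.
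\end{proof}

The element $\sum u_su'_s$ plays the same role as the identity elements of the mode transition algebras in \cite{DGK23}.

\section{Modules with free entries}

Fix a shape $b$ and separated parameters $y$, and write $\cB=\cB(\lambda,b,y)$.

\subsection{The generic module}
Let $\ep_a$, $a\in\Phi$, be independent variables. Let $\mathbb K$ be the field of rational functions in them, and let $R\subset\mathbb K$ be the local ring at the origin. Put $\boldsymbol\ep=\sum_a\ep_a\delta^a$.

Let $V_{\mathbb K}$ be the $\mathbb K$-space with basis $T(w)$, $w\in\cB$. We let $\cA$ act on it by \eqref{GT}, with all coefficients evaluated at $w+\boldsymbol\ep$. No denominator vanishes, by Lemma \ref{basic} a). The next argument follows the method of removing relations in \cite{FRZ19}.

\begin{Lem}\label{transfer}
The module $V_{\mathbb K}$ satisfies the identities of $V(\lambda)$.
\end{Lem}

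\begin{proof}
Let $g$ be a combination of words of length at most $\ell$ with $gV_d=0$, and let $w\in\cB$ have degree $d$. Write $gT(w)=\sum_z\phi_z\,T(w+z)$. The $\phi_z$ are rational functions of the free entries.

For a large integer $m$, form $w'$ from $w$ by keeping the bound entries and choosing, for $(i,j)\in\Phi$, any values
$$w'_{ij}\in v_j+\Z,\qquad |w'_{ij}+3m(2j-i+n)|\le m .$$
The function $2j-i+n$ is positive on $\Phi$. It is smaller at $(i+1,j)$ and at $(i-1,j^-)$ than at $(i,j)$. So for large $m$, the tableau $w'$ satisfies the inequalities \eqref{rel} at the free positions too, with margin greater than $\ell$.

Hence $w'\in\cB(\lambda)$ and $\deg w'=d$. Moreover, if $z$ is a sum of at most $\ell$ terms $\pm\delta^{ij}$, then $w+z\in\cB$ if and only if $w'+z\in\cB(\lambda)$. The values of the $\phi_z$ at the free entries of $w'$ are therefore the coefficients of $gT(w')=0$. These points contain arbitrarily large boxes in a translate of $\Z^\Phi$. So they are Zariski dense, and all $\phi_z$ vanish.
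\end{proof}

\subsection{Derivative tableaux}
Call $a\in\Phi$ \emph{resonant} if $y_a\in\frac1q\Z$. A resonant entry is congruent to infinitely many bound entries of its row, and the formulas have a pole at $\ep_a=0$ whenever it meets one of them. We remove these poles by passing to a suitable lattice, as was done in \cite{Zad17} for the modules of \cite{FGR16}.

Let $a$ be resonant and lie in row $i$. Let $C$ be the class of those $t$ for which $v_t$ is congruent to $y_a$. For $w\in\cB$ put
$$\up(w)=\max\{t\in C\mid\bar w_{i+1,t}\ge w_a\},\qquad \lo(w)=\min\{t\in C\mid\bar w_{i-1,t}\le w_a\}.$$
These exist, because $\bar w_{rt}$ is decreasing in $t\in C$, tends to $+\infty$ as $t\to-\infty$, and is $-\infty$ for large $t$.

We say that $w$ is \emph{paired at $t$} if $\up(w)=\lo(w)=t$ and $(i,t)$ is bound. By \eqref{interval}, a tableau $w\in\cB$ is paired at $t$ exactly when $(i,t)$ is bound and the periodic exchange of the entries at $a$ and $(i,t)$ gives a tableau in $\cB$. We denote that tableau by $\tau_aw$. It is again paired at $t$, and it has the same weight as $w$. Define an operator on $V_{\mathbb K}$ by
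\begin{equation}\label{Delta}
\Delta_aT(w)=\begin{cases}
\ep_a^{-1}T(w),&\text{if }\up(w)>\lo(w),\\
\ep_a^{-1}\bigl(T(w)-T(\tau_aw)\bigr),&\text{if $w$ is paired at $t$ and } w_a>w_{it},\\
T(w),&\text{otherwise.}
\end{cases}
\end{equation}
In these three cases the inverse operator sends $T(w)$ to $\ep_aT(w)$, to $\ep_aT(w)+T(\tau_aw)$ and to $T(w)$, respectively.

The definition of $\Delta_a$ uses only entries congruent to $y_a$ in the rows $i-1,i,i+1$. Among the rows $0,\dots,n$, the exchange $\tau_a$ alters only entries congruent to $y_a$ in row $i$. As $y$ is separated, the operators $\Delta_a$ commute. Let $\Delta$ be their product over all resonant $a$.

\begin{Pro}\label{lattice}
For every generator $g$ of $\cA$, all matrix coefficients of $\Delta^{-1}g\Delta$ in the basis $T(w)$ belong to $R$.
\end{Pro}

\begin{proof}
Since $y$ is separated, each factor of a denominator in \eqref{GT} is either a unit of $R$, or $\pm\ep_a$ with $a$ resonant. So it suffices to fix a resonant $a$, in row $i$ say, and to exclude poles along $\ep:=\ep_a=0$.

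Let $O$ be the localization of $R$ at the prime ideal $(\ep)$. For $a'\ne a$, the operator $\Delta_{a'}$ is an automorphism of $\bigoplus_wO\,T(w)$. Hence we have to show that $\Lambda=\Delta_a\bigl(\bigoplus_wO\,T(w)\bigr)$ is stable under $g$. Write $\tau=\tau_a$. The lattice $\Lambda$ is spanned over $O$ by the following vectors:
\begin{enumerate}[(I)]
\item $T(w)$, for all $w\in\cB$;
\item $\ep^{-1}T(w)$, for $\up(w)>\lo(w)$;
\item $\ep^{-1}(T(w)-T(\tau w))$, for paired $w$.
\end{enumerate}
The eigenvalues of $h_r$ and $c_r$ on $T(w)$ and on $T(\tau w)$ agree modulo $\ep$, so these operators preserve $\Lambda$. Let now $g=e_r$ or $g=f_r$. We use three observations on a move from $w\in\cB$ to $w'=w\pm\delta^{rs}\in\cB$, with coefficient $A=A^\pm_{rs}(w+\boldsymbol\ep)$. Positions are taken modulo the period.

(1) The denominator of $A$ is divisible by $\ep$ only if $w_a$ equals a bound entry $w_{it}$ and one of these two entries is moved. It is then divisible exactly once, $w$ is paired at $t$, and $\tau w=w$. This follows from Lemma \ref{basic} a).

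(2) If $\up(w')<\up(w)$ or $\lo(w')>\lo(w)$, then the numerator of $A$ is divisible by $\ep$. In the first case $w_a=w_{i+1,t}$ for $t=\up(w)$, and the move raises $w_a$ or lowers $w_{i+1,t}$. In the second case $w_a=w_{i-1,t}$ for $t=\lo(w)$, and the move lowers $w_a$ or raises $w_{i-1,t}$. Each of these four numerators contains the difference of the two entries.

(3) If $w$ is paired at $t$ and $w'$ is not paired at $t$, then either the numerator of $A$ is divisible by $\ep$, or $\ep^{-1}T(w')\in\Lambda$. Indeed, if (2) does not apply, then $\up(w')\ge t\ge\lo(w')$, and at least one of these inequalities is strict.

We now apply $g$ to the three kinds of vectors.

\textbf{Case I.} By (1), we may assume that $w_a=w_{it}=z$ with $(i,t)$ bound. Only the moves to $w'=w\pm\delta^a$ and to $w''=w\pm\delta^{it}$ need attention, and $w'\in\cB$ always. Their coefficients are $G(z+\ep)/\ep$ and $-G(z)/\ep$, for a rational function $G$ which is regular at $z$ and does not involve $\ep$. If $w''\in\cB$, then $w''=\tau w'$, and the two terms add up to
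$$G(z)\,\frac{T(w')-T(\tau w')}{\ep}+\frac{G(z+\ep)-G(z)}{\ep}\,T(w')\in\Lambda .$$
If $w''\notin\cB$, then $w'$ is not paired at $t$, and the single remaining term lies in $\Lambda$ by (3).

\textbf{Case II.} By (1), all coefficients of $gT(w)$ lie in $O$. For each move, either $\up(w')>\lo(w')$, or the coefficient lies in $\ep O$ by (2). So $\ep^{-1}gT(w)\in\Lambda$.

\textbf{Case III.} Let $w$ be paired at $t$, with $\tau w\ne w$. By (1), all coefficients of $gT(w)$ and $gT(\tau w)$ lie in $O$. Let $\theta$ be the exchange of the entries at $a$ and $(i,t)$. Match the move $w\to w'$ with the move $\tau w\to\theta w'$. The formulas are symmetric in the entries of each row, so the coefficients $A'$ and $A''$ of matched moves agree modulo $\ep$.

If both $w'$ and $\theta w'$ lie in $\cB$, then $\theta w'=\tau w'$ and $\ep^{-1}(A'T(w')-A''T(\tau w'))\in\Lambda$. If exactly one of them lies in $\cB$, then that one is not paired at $t$, and its contribution lies in $\Lambda$ by (3). If neither does, there is no contribution.
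\end{proof}

Let $V(\lambda,b,y)$ be the complex vector space with basis $\cT(w)$, $w\in\cB$. For a generator $g$ of $\cA$ put
\begin{equation}\label{action}
g\,\cT(w)=\sum_{w'\in\cB}\bigl(\Delta^{-1}g\Delta\bigr)_{w'w}\Big|_{\boldsymbol\ep=0}\ \cT(w').
\end{equation}
This is a finite sum, and its coefficients are read off from \eqref{GT} and \eqref{Delta}. The vector $\cT(w)$ has weight $\wt w$. If no parameter lies in $\frac1q\Z$, then $\Delta=1$ and \eqref{action} is just \eqref{GT}.

\begin{Th}\label{construction}
The formulas \eqref{action} define a $V_k(\g)$-module structure on $V(\lambda,b,y)$. The span $M$ of the tableaux of degree zero is annihilated by $\Ann L(\lambda)$, and $V(\lambda,b,y)\simeq\LL_k(M)\otimes\cF$.
\end{Th}

\begin{proof}
By Proposition \ref{lattice}, $\bigoplus_wR\,\Delta T(w)$ is a graded $\cA$-submodule of $V_{\mathbb K}$. The module $V(\lambda,b,y)$ is its reduction modulo the maximal ideal of $R$. So it satisfies the identities of $V(\lambda)$, by Lemma \ref{transfer}. Now apply Theorem \ref{recognition}.
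\end{proof}

\subsection{A family with infinite weight multiplicities}

\begin{Pro}\label{infinite}
Let $y$ be separated, and suppose that no $y_a$ is congruent to any of $v_1,\dots,v_n$. Then the top $M$ of $V(\lambda,b,y)$ is a simple admissible relation Gelfand--Tsetlin module in the orbit of $L(\lambda)$. If some row has two free positions, then all weight multiplicities of $M$ are infinite.
\end{Pro}

\begin{proof}
Let $\deg w=0$ and let $a$ be resonant. Its class $C$ does not meet $\{1,\dots,n\}$. In the rows $0,\dots,n$, the value $\bar w_{rt}$ for $t\in C$ is $v_t$ if $t\le0$, and $-\infty$ if $t>n$. Hence $\up(w)\le\lo(w)$, with equality only if $\tau_aw=w$. So $\Delta=1$ in degree zero.

The factors coming from the columns $s\le0$ cancel. Thus $\g$ acts on $M$ by the classical formulas on triangles, and $M$ is the relation module defined by the inequalities \eqref{rel} inside the triangle. The Gelfand--Tsetlin subalgebra acts on a tableau of a relation module by symmetric polynomials in its rows \cite{FRZ19}. By Lemma \ref{basic} a) and the assumptions on $y$, a triangle is determined by its rows as sets. So every submodule is spanned by tableaux.

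By Lemma \ref{basic} b) and the same assumptions, the coefficients between neighboring triangles are nonzero. Free entries can be moved at will. Among the bound positions of the triangle with $w_{ij}<v_j$, one with minimal $2j-i$ can be raised. So any two triangles are connected, and $M$ is simple.

Since $\lambda$ is dominant, $\Ann L(\lambda)$ is a maximal ideal, and so it equals $\Ann M$. Finally, if $a\ne a'$ are free positions in one row, then all $w+m\delta^a-m\delta^{a'}$, $m\in\Z$, have the same weight.
\end{proof}

\begin{Rem}
Consider the shape $b_j=n-\#\{s\mid j<s\le n,\ s\sim j\}$, $1\le j\le n$. If $\{1,\dots,n\}$ splits into at least three classes, then row $n-1$ has at least two free positions. If it splits into two classes, both of size at least two, then row $n-2$ has two free positions. In the remaining cases $L(\lambda)$ is in the zero or the minimal orbit. In the principal orbit the tops are generic Gelfand--Tsetlin modules, as considered in \cite{AFR17}.
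\end{Rem}

\section{Simple modules in an arbitrary nilpotent orbit}

\subsection{Modules with finite weight multiplicities}
Let $\lambda$ be admissible, and fix an adapted decomposition into blocks. Put $b_r=t$ for each block $[r,t]$, and $b_j=j$ for all other $j\in\{1,\dots,n\}$. This defines a shape, since $r^+>t$. It has exactly one free position in each row $i\in\Sigma$, namely $(i,r)$, and none in the other rows between $0$ and $n$. We assign to this position the parameter $y_i$ of \eqref{xy}. Condition (C) implies that $y$ is separated.

\begin{Th}\label{exhaust}
If {\rm(C)} holds, then
$$V(\lambda,b,y)\simeq\LL_k\bigl(D_F^xL(\lambda)\bigr)\otimes\cF .$$
Up to twists by $W$, these modules are exactly the modules $\LL_k(M)\otimes\cF$, where $M$ is a simple admissible weight module with finite multiplicities.
\end{Th}

\begin{proof}
Put $L=L(\lambda)$ and $M=D^x_FL$, and let $X$ be the top of $V(\lambda,b,y)$. By Proposition \ref{tops} and Theorem \ref{construction}, it suffices to show that $X\simeq M$. We compare traces, following \cite{Mat00}.

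Fix integers $d_i\ge0$ for $i\in\{1,\dots,n-1\}\setminus\Sigma$. For $\xi\in\CC^\Sigma$ put
$$\mu(\xi)=\lambda-\sum_{i\notin\Sigma}d_i\alpha_i+\sum_{i\in\Sigma}\xi_i\beta_i .$$
Every weight of $X$ or of $M$ has this form, for some $d_i$ and some $\xi\in x+\Z^\Sigma$.

Let $S$ be the set of fillings of the bound positions which satisfy \eqref{rel}, have degree zero, and have $D_i=d_i$ for $i\notin\Sigma$. This set is finite. Indeed, there are finitely many possibilities for each row outside $\Sigma$. Let $i\in\Sigma$ lie in the block $[r,t]$, so that the rows $r-1$ and $t$ are outside $\Sigma$. For $j<r$ we have $w_{r-1,j}\le w_{ij}\le v_j$. For $r<j\le i$ we have $w_{t,j+t-i}<w_{ij}\le v_j$, because $r+1\sim\dots\sim t$.

Each $s\in S$ has a unique completion $w(s,\xi)$ to a periodic tableau of $\h$-weight $\mu(\xi)$. Its free entry in row $i$ is $\xi_i+\dots+\xi_{t-1}$ plus a constant from $v_r+\Z$. For $\xi\in x+\Z^\Sigma$, these completions are exactly the elements of $\cB(\lambda,b,y)$ of degree zero and weight $\mu(\xi)$.

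Call $\xi$ \emph{deep} if all $\xi_i$ are sufficiently negative integers. For deep $\xi$, the completions satisfy \eqref{rel} at the free positions too, with a large margin. They are then exactly the elements of $\cB(\lambda)$ of degree zero and weight $\mu(\xi)$. In particular $\dim L_{\mu(\xi)}=|S|$ for all deep $\xi$. The injective operators $\mathbf f_i$ are therefore bijective between these weight spaces, and so $L_{\mu(\xi)}=(D_FL)_{\mu(\xi)}$ for deep $\xi$.

Let $g\in U(\g)^\h$. Compute the diagonal coefficient of $g$ at $w(s,\xi)$ by \eqref{GT}, imposing \eqref{rel} only at the bound positions, and sum over $s\in S$. This gives a rational function $\phi(\xi)$. On the other hand,
$$\psi(\xi)=\operatorname{tr}\bigl(\Theta_F^\xi(g)\,\big|\,(D_FL)_{\mu(0)}\bigr)$$
is a polynomial, and it equals the trace of $g$ on $(D_F^\xi L)_{\mu(\xi)}$. For sufficiently deep $\xi$, both $\phi(\xi)$ and $\psi(\xi)$ are the trace of $g$ on $L_{\mu(\xi)}$. Hence $\phi=\psi$.

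Now let $\xi\in x+\Z^\Sigma$. The $\mathbb K$-span of the $T(w(s,\xi))$, $s\in S$, is stable under $g$ and under $\Delta$. The trace of $\Delta^{-1}g\Delta$ on it is the value of $\phi$ at $\xi$ plus a linear function of the $\ep_a$. Setting $\boldsymbol\ep=0$, we obtain
$$\operatorname{tr}(g\,|\,X_{\mu(\xi)})=\psi(\xi)=\operatorname{tr}(g\,|\,M_{\mu(\xi)}).$$

Since $M$ is simple, each $M_\mu$ is zero or a simple $U(\g)^\h$-module. So $X_\mu\simeq M_\mu$ for all $\mu$. A simple weight module is determined by any one of its nonzero weight spaces as a $U(\g)^\h$-module. Hence $M$ is a subquotient of $X$. The characters are equal, so $X\simeq M$.
\end{proof}

\begin{Rem}
The derivative tableaux reflect actual Jordan blocks. If $w$ is paired at $t$ for the free position $a$ in row $i$, and $w_a>w_{it}$, then $c_i\cT(w)$ is a multiple of $\cT(w)$ plus $(w_a-w_{it})\cT(\tau_aw)$. This can happen already in the top, for instance for $n=3$ with a single block, $v_2-v_3\ge2$ and $y_2\in\Z$.
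\end{Rem}

\subsection{Minimal nilpotent orbit}
For admissible $\lambda$, the module $L(\lambda)$ is in the minimal orbit exactly when $\{1,\dots,n\}$ splits into two classes, of sizes $1$ and $n-1$ (cf. \cite[Proposition 2.10]{AFR17}).

\begin{Co}\label{minimal}
Every simple admissible weight module $M$ in the minimal orbit is bounded. Up to a twist by $W$, the module $\LL_k(M)\otimes\cF$ is one of the modules of Theorem \ref{exhaust}, and at most one block has more than one element.
\end{Co}

\begin{proof}
Boundedness follows from a standard argument. Let $J=\Ann M$. The closure of the minimal orbit consists of matrices of rank at most one. On such matrices, every monomial of weight zero in the entries is a monomial in the diagonal entries. So the finitely generated algebra $\operatorname{gr}(U(\g)/J)^\h$ is, modulo its nilradical, a quotient of $S(\h)$. It follows that $(U(\g)/J)^\h$ is a finitely generated $U(\h)$-module. Each weight space of $M$ is cyclic over this algebra, so $M$ is bounded.

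Now apply Theorem \ref{exhaust}. A block with more than one element meets two classes, so it contains the class of size one. Hence there is at most one such block.
\end{proof}

If there is no such block, the top is a highest weight module. If the block has two elements, the top is $\mathfrak{sl}_2$-induced. In both cases the top is a relation module by Proposition \ref{infinite}, which recovers the realizations of \cite[Theorem 1.2]{FHR20}. A block of size $m$ gives the tops induced from cuspidal $\mathfrak{sl}_m$-modules.

\begin{Ex}
Let $n=3$, $k=-\frac32$ and $\lambda=-\frac32\varpi_1$, so that $(v_1,v_2,v_3)=(\frac12,1,0)$. Take a single block. Condition (C) says that none of $y_1$, $y_1-y_2$, $y_2-\frac12$ is an integer, and then the top $M$ is cuspidal. Resonance occurs when $y_1\in\frac12+\Z$ or $y_2\in\Z$.

The bound entries form three partitions
$$A_m=v_1-w_{m+3,1},\qquad B_m=v_2-w_{m+2,2},\qquad C_m=v_3-w_{m+3,3}\qquad(m\ge0),$$
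subject to $C_m\ge B_m$, $B_m\ge A_{m+1}$ and $A_m\ge C_{m+2}$. The degree is $\sum_m(A_{3m}+B_{3m+1}+C_{3m})$. Given these partitions, the two free entries are determined by the $\h$-weight.

There are $1$, $5$ and $20$ such triples in degrees $0$, $1$ and $2$. After removing the Fock factor, every weight of $\LL_k(M)$ has multiplicities $1$, $4$ and $14$ in these degrees. This agrees with the known string function $\prod_{m\ge1}(1-\mathsf q^m)^{-4}$, see \cite{Ada16}, \cite{KRW21}.
\end{Ex}

\end{document}
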